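\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bsum}{\sideset{}{'}\sum}

\title[Spectral expansions for the $\Lambda$-Wright--Fisher process]{Spectral expansions and the law of fixation times for the \texorpdfstring{$\Lambda$}{Lambda}-Wright--Fisher process}
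\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the transition function of the $\Lambda$-Wright--Fisher process in eigenfunctions of its generator, as Kimura did for the Wright--Fisher diffusion. The expansion holds whenever the $\Lambda$-coalescent comes down from infinity. Summed in suitable blocks, it converges in total variation at every positive time, uniformly in the initial state. We treat any number of neutral types with parent-independent mutation, and two types with arbitrary polynomial frequency-dependent selection. In the absence of mutation and selection, coming down from infinity is also necessary. The blocks can be omitted for Beta-coalescents, but not in general. As consequences, we obtain the full laws of the fixation times, of the stationary time and of the time to the most recent common ancestor. The main step shows that, along a sequence of scales, Schweinsberg's condition implies a strong exponential moment bound for the dual process.
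\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classifications:} 92D15, 60J90, 60J35, 47A10, 47D07.

\section{Introduction}

The time a population needs to lose its genetic variation, or to reach a balance between mutation and drift, is a basic quantity in population genetics. For the Wright--Fisher diffusion its whole distribution is known, because the transition function can be expanded in eigenfunctions of the generator. We prove that such an expansion also exists for populations with skewed offspring numbers, provided only that their genealogy comes down from infinity.

We first fix the model. Let $d\in\N$, write $[d]=\{1,\dots,d\}$, and let
\[
\Delta_d\coloneqq\{\bx\in[0,1]^d:\ \bx(1)+\dots+\bx(d)\le1\}.
\]
We put $\bx(d+1)=1-\sum_{i\le d}\bx(i)$ and $\bx(S)=\sum_{i\in S}\bx(i)$ for $S\subset[d+1]$. The vertex with $\bx(i)=1$ is called $\mathbf e_i$. Fix $\theta\ge0$, $\bnu\in\Delta_d$ and a finite measure $\Lambda\ne0$ on $[0,1]$ with $\Lambda(\{1\})=0$. The \emph{$\Lambda$-Wright--Fisher process} $\bX$ is the Feller process on $\Delta_d$ with generator
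\begin{equation}\label{eq:gen}
\begin{split}
\cL f(\bx)={}&\frac{\Lambda(\{0\})}2\sum_{i,j=1}^d\bx(i)\big(\ind{i=j}-\bx(j)\big)\partial_i\partial_jf(\bx)\\
&+\int_{(0,1)}\sum_{i=1}^{d+1}\bx(i)\big[f((1-r)\bx+r\mathbf e_i)-f(\bx)\big]\frac{\Lambda(\dd r)}{r^2}\\
&+\theta\sum_{i=1}^d\big(\bnu(i)-\bx(i)\big)\partial_if(\bx)+b(\bx)f'(\bx).
\end{split}
\end{equation}
The first three terms describe small reproduction events, large reproduction events and parent-independent mutation. The last one describes selection and is allowed only if $d=1$. There $b$ is any real polynomial with $b(0)=b(1)=0$, which covers genic, dominant and balancing selection. The process is \emph{neutral} if $b=0$.

We write $\bX^\bx$ for the process started at $\bx$, and $(P_t)$ for its semigroup on the complex space $\mathcal C(\Delta_d)$. A bounded operator $A$ on this space is given by complex measures $A(\bx,\cdot)$, and its norm is $\|A\|=\sup_\bx\|A(\bx,\cdot)\|_{\mathrm{TV}}$, where $\|\cdot\|_{\mathrm{TV}}$ is the total mass of the variation.

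For the diffusion $\Lambda=\delta_0$, Kimura found the eigenfunction expansion of $P_t$ for two types, without selection \cite{Kimura1955a} and with it \cite{Kimura1955b}. Extensions to many types, to lines of descent and to general diploid selection are given in \cite{Ethier1993,Griffiths1979,Song2012,Tavare1984}. These results rely on the symmetry of the diffusion generator or on special properties of Kingman's coalescent.

Much less is known once there are jumps. In the neutral case, Griffiths \cite{Griffiths2014} identified the eigenvalues and the polynomial eigenfunctions. This determines the moments of $\bX_t$, but gives no access to events such as fixation. Griffiths and Mano \cite{GriffithsMano} found an expansion for the star-shaped case $\Lambda=\delta_1$, in which the left eigenfunctions are hyperfunctions. The Kingman and Bolthausen--Sznitman coalescents of a finite sample are diagonalised in \cite{Kukla2015,Moehle2014}. Other non-self-adjoint Markov semigroups have been expanded by intertwining them with self-adjoint ones \cite{Cheridito2021,Patie2021}. Concerning fixation, H\'enard \cite{Henard2015} computed the mean depth of the Beta-coalescent. Blancas, Gonz\'alez Casanova, Hummel and Palau \cite{Blancas2023} represented fixation and stationary times as explosion times of fixation lines. They deduced the characteristic function of the fixation times for the diffusion, and their mean in the Beta case. To our knowledge, no convergent expansion of the transition function was available for any measure $\Lambda$ that charges $(0,1)$ and comes down from infinity.

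To state our results we need the rates of the $\Lambda$-coalescent \cite{Pitman1999,Sagitov1999}. For $2\le k\le n$ set
\[
\lambda_{n,k}\coloneqq\int_{[0,1]}r^{k-2}(1-r)^{n-k}\Lambda(\dd r),\qquad
\lambda_n\coloneqq\sum_{k=2}^n\binom nk\lambda_{n,k},\qquad \mu_n\coloneqq\lambda_n+\theta n,
\]
with $\lambda_0=\lambda_1=0$. By Schweinsberg's theorem \cite{Schweinsberg2000}, the coalescent started from infinitely many blocks has finitely many blocks at all positive times if
\begin{equation}\label{eq:cdi}
\sum_{n\ge2}\frac1{\gamma_n}<\infty,\qquad\text{where }\gamma_n\coloneqq\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k},
\end{equation}
and it has infinitely many blocks at all times otherwise.

Let $k_0=0$ if $\theta>0$ and $k_0=1$ if $\theta=0$. Since $\lambda_{n+1}-\lambda_n=n\lambda_{n+1,2}$, the sequence $(\mu_k)_{k\ge k_0}$ is strictly increasing. In the neutral case, every polynomial $p$ is in a unique way a finite sum $\sum_{k\ge k_0}\Pi_kp$, where $\Pi_kp$ is a polynomial of degree at most $k$ and $\cL\Pi_kp=-\mu_k\Pi_kp$; see Section~\ref{sec:eigen}. Our first result extends the identity $P_tp=\sum_ke^{-\mu_kt}\Pi_kp$ from polynomials to the whole transition function.

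\begin{theorem}[Neutral expansion]\label{thm:neutral}
Let $d\in\N$ and $b=0$.
\begin{enumerate}
\item[(i)] Assume \eqref{eq:cdi}. Then every $\Pi_k$ extends to a bounded operator on $\mathcal C(\Delta_d)$, and the spectrum of $-\cL$ is $\{\mu_k:k\ge k_0\}$. There are $\rho_j\to\infty$ and $\varepsilon_j\to0$, depending only on $\Lambda$ and $\theta$, such that for all $j$ and all $t\ge0$,
\begin{equation}\label{eq:main}
\sup_{\bx\in\Delta_d}\Big\|P_t(\bx,\cdot)-\sum_{k:\,\mu_k<\rho_j}e^{-\mu_kt}\,\Pi_k(\bx,\cdot)\Big\|_{\mathrm{TV}}\le e^{-\rho_j(t-\varepsilon_j)}.
\end{equation}
\item[(ii)] If $\theta=0$ and \eqref{eq:cdi} fails, then $\Pi_k$ is unbounded for every $k\ge2$.
\end{enumerate}
\end{theorem}

We write $\sum'_k$ for the limit, as $j\to\infty$, of the sum over $\{k:\mu_k<\rho_j\}$. Thus $P_t=\sum'_ke^{-\mu_kt}\Pi_k$ for every $t>0$. Choosing $\rho_j>\mu_{n+1}$ in \eqref{eq:main} also gives, for every $n\ge k_0$,
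\begin{equation}\label{eq:asym}
\Big\|P_t-\sum_{k\le n}e^{-\mu_kt}\Pi_k\Big\|=O(e^{-\mu_{n+1}t}),\qquad t\to\infty.
\end{equation}

With selection the generator raises the degree of polynomials, and the eigenvalues are no longer explicit. The expansion still holds.

\begin{theorem}[Expansion with selection]\label{thm:selection}
Let $d=1$, let $b$ be any real polynomial with $b(0)=b(1)=0$, and assume \eqref{eq:cdi}. Then $\cL$ has compact resolvent, and each half-plane $\{\Re z\le\rho\}$ contains finitely many eigenvalues of $-\cL$. Let $\Pi^{z}$ be the Riesz projection of the eigenvalue $z$, and $n_z$ its rank. There are $\rho_j\to\infty$ and $\varepsilon_j\to0$ such that for all $j$ and all $t\ge0$,
\[
\Big\|P_t-\sum_{z:\,\Re z<\rho_j}e^{-zt}\sum_{i=0}^{n_z-1}\frac{t^i}{i!}(\cL+z)^i\,\Pi^z\Big\|\le e^{-\rho_j(t-\varepsilon_j)}.
\]
In particular, the generalised eigenfunctions span a dense subspace of $\mathcal C([0,1])$.
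\end{theorem}

If $\theta=0$, evaluating this series on $\{0\}$ and $\{1\}$ gives the joint law of the fixation time and of the type that fixes. The next result shows that the grouping of terms is superfluous for the usual models, and that it cannot be avoided in general.

\begin{proposition}[Grouping of terms]\label{prop:blocks}
Let $b=0$.
\begin{enumerate}
\item[(a)] Suppose that $\lambda_{n,2}/n^{\alpha-2}$ is bounded away from $0$ and $\infty$ for some $\alpha\in(1,2]$. Then $\|\Pi_k\|\le C^k$ for some $C$ and all $k\ge1$. The series $\sum_ke^{-\mu_kt}\Pi_k$ converges absolutely, and extends $P_t$ holomorphically to $\Re t>0$.
\item[(b)] There is a measure $\Lambda$ satisfying \eqref{eq:cdi} such that, for $\theta=0$ and every $t>0$, $\sup_ke^{-\mu_kt}\|\Pi_k\|=\infty$.
\end{enumerate}
\end{proposition}

\begin{example}
Part (a) applies with $\alpha=2$ whenever $\Lambda(\{0\})>0$. It also applies to $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ with $\alpha\in(1,2)$, for which $\lambda_{n,2}\sim n^{\alpha-2}/\Gamma(\alpha)$.
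\end{example}

We now turn to fixation in the neutral model. For $0\le i<n$ let
\begin{equation}\label{eq:q}
q_{n,i}\coloneqq\ind{i\ge1}\binom n{n-i+1}\lambda_{n,n-i+1}+\theta n\,\ind{i=n-1}
\end{equation}
be the rate at which $n$ ancestral lines are reduced to $i$. For $k\ge k_0$ put $c_{k,k}=\ell_{k,k}=1$ and define recursively, for $k_0\le i<k<n$,
\begin{equation}\label{eq:rec}
c_{k,i}=\frac1{\mu_i-\mu_k}\sum_{l=i+1}^kc_{k,l}\,q_{l,i},\qquad
\ell_{n,k}=\frac1{\mu_n-\mu_k}\sum_{l=k}^{n-1}q_{n,l}\,\ell_{l,k}.
\end{equation}
Set $\varphi_k(y)\coloneqq\sum_{i=k_0}^kc_{k,i}y^i$. We will see that under \eqref{eq:cdi} the limit $\ell_{\infty,k}\coloneqq\lim_n\ell_{n,k}$ exists in $[1,\infty)$. Following \cite{Blancas2023}, $T^\bx_{\mathrm{lost},i}$ denotes the time at which type $i$ disappears, and $T^\bx_{\mathrm{fix},n}$ the first time at which at most $n$ types are present.

\begin{corollary}[Law of the fixation times]\label{cor:fix}
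Assume \eqref{eq:cdi}, $b=0$ and $\theta=0$. For $\bx\in\Delta_d$, $i\in[d+1]$, $n\in[d]$ and $t>0$,
\begin{align*}
\P(T^\bx_{\mathrm{lost},i}\le t)&=\bsum_{k\ge1}\ell_{\infty,k}\,e^{-\lambda_kt}\,\varphi_k(1-\bx(i)),\\
\P(T^\bx_{\mathrm{fix},n}\le t)&=\bsum_{k\ge1}\ell_{\infty,k}\,e^{-\lambda_kt}\sum_{\substack{S\subset[d+1]\\1\le|S|\le n}}(-1)^{n-|S|}\binom{d-|S|}{d-n}\varphi_k(\bx(S)).
\end{align*}
As $t\to\infty$,
\begin{equation}\label{eq:tail}
\P(T^\bx_{\mathrm{fix},n}>t)=(n+1)!\,\ell_{\infty,n+1}\,e^{-\lambda_{n+1}t}\sum_{|S|=n+1}\prod_{i\in S}\bx(i)+O(e^{-\lambda_{n+2}t}).
\end{equation}
The time to the most recent common ancestor in the $\Lambda$-coalescent started from infinitely many blocks satisfies
\[
\P(T_{\mathrm{MRCA}}\le t)=\bsum_{k\ge1}\ell_{\infty,k}\,c_{k,1}\,e^{-\lambda_kt}.
\]
Stopping any of the three series at $\rho_j$ causes an error of at most $e^{-\rho_j(t-\varepsilon_j)}$.
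\end{corollary}

For $\Lambda=\delta_0$ one finds $\ell_{\infty,k}=\binom{2k-1}{k}$. With two types, \eqref{eq:tail} is then Kimura's estimate $6x(1-x)e^{-t}$. The next corollary extends his state of steady decay.

\begin{corollary}[Steady decay]\label{cor:qsd}
Assume \eqref{eq:cdi}, $b=0$ and $\theta=0$. The process killed at the first loss of a type has exactly one quasi-stationary distribution. From any initial law on $\mathrm{int}(\Delta_d)$, the law of $\bX_t$ given that all types are present at time $t$ converges to it in total variation, with error $O(e^{-(\lambda_{d+2}-\lambda_{d+1})t})$.
\end{corollary}

For $\theta>0$, the stationary time $T_\infty(0)$ of \cite{Blancas2023} is the first time at which every individual in the lookdown construction descends from a mutant born after time $0$.

\begin{corollary}[Law of the stationary time]\label{cor:stat}
Assume \eqref{eq:cdi}, $b=0$ and $\theta>0$. Then $\Pi_0(\bx,\cdot)$ is the stationary distribution $\pi$, and for $t>0$,
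\[
\P(T_\infty(0)\le t)=\bsum_{k\ge0}\ell_{\infty,k}\,c_{k,0}\,e^{-\mu_kt}.
\]
Moreover, $\|P_t(\bx,\cdot)-\pi\|_{\mathrm{TV}}=e^{-\theta t}\|\Pi_1(\bx,\cdot)\|_{\mathrm{TV}}+O(e^{-\mu_2t})$, and the leading term vanishes exactly when $\bx=\bnu$.
\end{corollary}

The proofs use no symmetry, and no regularity of $\Lambda$. We show that there are arbitrarily large $R$, and integers $K=o(R)$, such that the time $\tau$ the dual process needs to reach $K$ lines or fewer satisfies $\E[e^{R\tau}]\le e^{o(R)}$ from every initial state. In the half-plane $\Re z\le R$, this reduces the resolvent to an operator on polynomials of degree at most $K$. On a well chosen vertical line, inverting that operator costs only a factor $e^{O(K)}=e^{o(R)}$. Summing non-self-adjoint expansions in blocks, between contours on which the resolvent is controlled, is an old idea; see Lidskii \cite{Lidskii1962}. The new ingredients are the moment bound and the reduction. They do not settle the case of selection among three or more types.

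The manuscript is structured as follows. Section~\ref{sec:dual} introduces the dual process and the eigenpolynomials. Section~\ref{sec:moments} establishes the exponential moment bound. Theorems~\ref{thm:neutral} and~\ref{thm:selection} are proved in Section~\ref{sec:resolvent}, and the remaining results in Section~\ref{sec:conseq}.

\section{Dual process and eigenpolynomials}\label{sec:dual}

We use the Bernstein duality of Cordero, Hummel and Schertzer \cite{Cordero2022}, which Hummel \cite{Hummel2026} extended to several types. We need it at stopping times, so we give a short derivation.

\subsection{Bernstein coefficients}
Let $\cV_n$ be the space of complex polynomials on $\Delta_d$ of degree at most $n$. Let $\xi_1,\xi_2,\dots$ be independent types with law $\bx$. Each $p\in\cV_n$ can be written as
\[
p(\bx)=\E[\psi(\xi_1,\dots,\xi_n)]
\]
with a unique symmetric kernel $\psi:[d+1]^n\to\mathbb C$. The values of $\psi$ are the Bernstein coefficients of $p$, and we set $\|p\|_n\coloneqq\max|\psi|$. Symmetrisation does not increase the maximum, so a non-symmetric kernel also gives an upper bound for $\|p\|_n$. We have
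\begin{equation}\label{eq:norms}
\|p\|_\infty\le\|p\|_{n+1}\le\|p\|_n,\qquad\lim_{l\to\infty}\|p\|_l=\|p\|_\infty.
\end{equation}
To see the limit, note that the kernel of $p$ in degree $l$ is the mean of $\psi$ over $n$ of the $l$ arguments, drawn without replacement. Drawing with replacement changes this mean by $O(1/l)$ and yields a value of $p$.

If $b=0$, put $\sigma=0$ and $m=1$. Otherwise choose $m\ge1$ with $\deg b\le m+1$. Then choose $\sigma>0$ so large that the Bernstein coefficients of $\beta(x)\coloneqq x+b(x)/\sigma$ in degree $m+1$ lie in $[0,1]$. This is possible because the coefficients of $x$ are $i/(m+1)$, $0\le i\le m+1$, and the two extreme coefficients of $b$ vanish. We complete \eqref{eq:q} by $q_{n,n+m}\coloneqq\sigma n$, all other rates being zero.

\begin{lemma}\label{lem:gen}
There are linear contractions $C_{n,i}:(\cV_n,\|\cdot\|_n)\to(\cV_i,\|\cdot\|_i)$ such that
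\begin{equation}\label{eq:bern}
\cL p=\sum_iq_{n,i}\,(C_{n,i}p-p),\qquad p\in\cV_n.
\end{equation}
\end{lemma}

\begin{proof}
For $2\le k\le n$, let $p^{(k)}\in\cV_{n-k+1}$ be obtained by identifying $k$ arguments of $\psi$. A jump of size $r$ replaces each argument, independently with probability $r$, by one common type with law $\bx$. Replacing fewer than two arguments has no effect. By differentiation, the second-order term of $\cL p$ is $\Lambda(\{0\})\binom n2(p^{(2)}-p)$. The first two terms of \eqref{eq:gen} therefore add up to $\sum_k\binom nk\lambda_{n,k}(p^{(k)}-p)$.

The mutation term is $\theta n(p^{\mathrm{mut}}-p)$, where $p^{\mathrm{mut}}\in\cV_{n-1}$ is obtained by drawing the first argument from $\bnu$. The selection term is $\sigma n(p^{\mathrm{sel}}-p)$, where $p^{\mathrm{sel}}$ is obtained by giving the first argument type $1$ with probability $\beta(x)$. By the choice of $\sigma$, this type can be generated from $m+1$ independent types with law $\bx$ and an auxiliary randomisation. Hence $p^{\mathrm{sel}}\in\cV_{n+m}$. In all cases, the values of the new kernel are convex combinations of values of $\psi$.
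\end{proof}

\subsection{Dual process}
Let $N$ be the Markov chain on $\N_0$ with rates $q_{n,i}$, and write $\P_n$, $\E_n$ when $N_0=n$. It does not explode, since it is dominated by a linear birth process. Given $p\in\cV_n$, put $p_0=p$ and apply $C_{i,i'}$ whenever $N$ jumps from $i$ to $i'$. This defines a process $(p_t)$, linear in $p$, with $p_t\in\cV_{N_t}$ and $\|p_t\|_{N_t}\le\|p\|_n$.

\begin{lemma}[Duality at stopping times]\label{lem:dual}
The closure of $\cL$ on polynomials, again denoted by $\cL$, generates a Feller semigroup $(P_t)$. Let $p\in\cV_n$, and let $\tau$ be a stopping time of $N$ with $\E_n[e^{R\tau}]<\infty$ for some $R>0$. Then, for $\Re z\le R$ and $t\ge0$,
\begin{gather}
(z+\cL)\,\E_n\Big[\int_0^\tau e^{zs}p_s\,\dd s\Big]=\E_n[e^{z\tau}p_\tau]-p,\label{eq:dynkin}\\
P_tp=\E_n\big[P_{t-\tau\wedge t}\,p_{\tau\wedge t}\big].\label{eq:duality}
\end{gather}
\end{lemma}

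\begin{proof}
Let $\zeta_J$ be the minimum of $J$ and the first time at which $N$ exceeds $J$. Up to $\zeta_J$, the process $(N_s,p_s)$ has bounded rates and stays in a bounded part of a finite-dimensional space. By \eqref{eq:bern}, its generator sends the map $(n,p)\mapsto p$ to $(n,p)\mapsto\cL p$. Dynkin's formula thus gives \eqref{eq:dynkin} for every $z$ and every stopping time bounded by $\zeta_J$.

Take $z=-1$ and the stopping time $\zeta_J$, and let $J\to\infty$. This shows that the image of the polynomials under $1-\cL$ is dense. As $\cL$ satisfies the positive maximum principle and $\cL1=0$, its closure generates a Feller semigroup by the Hille--Yosida theorem \cite[Thm.~4.2.2]{Ethier1986}.

Next use $\tau\wedge\zeta_J$. Dominated convergence and the closedness of $\cL$ give \eqref{eq:dynkin}. Finally, Dynkin's formula shows that $s\mapsto P_{t-s}p_s$, stopped at $\zeta_J$, is a bounded martingale on $[0,t]$. Optional stopping and $J\to\infty$ give \eqref{eq:duality}.
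\end{proof}

\subsection{Eigenpolynomials}\label{sec:eigen}
In this subsection $b=0$. By \eqref{eq:bern}, for $n\ge1$,
\begin{equation}\label{eq:lower}
(\cL+\mu_n)\cV_n\subset\cV_{n-1},\qquad\|(\cL+\mu_n)p\|_{n-1}\le\mu_n\|p\|_n.
\end{equation}
Moreover $\cL=0$ on $\cV_{k_0}$. Hence $\prod_{k=k_0}^n(\cL+\mu_k)=0$ on $\cV_n$. The roots are distinct, so $\cL$ is diagonalisable on $\cV_n$, as observed in \cite{Griffiths2014}. For $k\le n$, the projection $\Pi_k$ is given on $\cV_n$ by
\begin{equation}\label{eq:lagrange}
\Pi_k=\prod_{k_0\le i\le n,\ i\ne k}\frac{\cL+\mu_i}{\mu_i-\mu_k}.
\end{equation}
By \eqref{eq:lower}, its range lies in $\cV_k$.

\begin{lemma}\label{lem:coeff}
Let $S$ be a non-empty proper subset of $[d+1]$, and assume that $\theta=0$ or $\bnu(S)=1$. Write $y=\bx(S)$. For $n\ge k\ge k_0$ and $t\ge0$,
\[
P_t\,y^n=\E_n[y^{N_t}],\qquad\Pi_k\,y^n=\ell_{n,k}\,\varphi_k(y),\qquad\ell_{n,k}\ge e^{\mu_kt}\,\P_n(N_t\ge k).
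\]
In particular $\ell_{n,k}\ge1$.
\end{lemma}

\begin{proof}
The kernel of $y^n$ is the indicator of $S^n$, so $\cL y^n=\sum_iq_{n,i}(y^i-y^n)$. This gives the first identity. The first recursion in \eqref{eq:rec} says that $\cL\varphi_k(y)=-\mu_k\varphi_k(y)$. As $\varphi_k$ is monic of degree $k$, the polynomial $\Pi_ky^n$ is a multiple of $\varphi_k(y)$. Applying $\Pi_k$ to the formula for $\cL y^n$ shows that the multiples satisfy the second recursion.

It follows that $\E_n[y^{N_t}]=\sum_le^{-\mu_lt}\ell_{n,l}\varphi_l(y)$. Summing the coefficients of $y^i$ over $i\ge k$, we get $e^{\mu_kt}\P_n(N_t\ge k)\to\ell_{n,k}$ as $t\to\infty$. By sampling consistency, $\P_n(N_t\ge k)\ge\P_k(N_t=k)=e^{-\mu_kt}$. Hence $\ell_{n,k}\ge1$. Finally, put $\ell_{i,k}=0$ for $i<k$. The second recursion says that $\ell_{\cdot,k}$ is an eigenfunction of $N$, so
\[
e^{-\mu_kt}\ell_{n,k}=\E_n[\ell_{N_t,k}]\ge\P_n(N_t\ge k).\qedhere
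\]
\end{proof}

\section{Descent of the dual process and its exponential moments}\label{sec:moments}

The aim of this section is the following estimate, which holds with or without selection.

\begin{proposition}[Exponential moments]\label{prop:moments}
Assume \eqref{eq:cdi}. There are $R_j\to\infty$, $\delta_j\to0$ and $K_j\in\N$, depending only on $\Lambda$, with $K_j\le\delta_jR_j$ and $\lambda_{K_j}\le4R_j$, and with the following property. For all $j$ large enough, depending on $\sigma$ and $m$, the time $\tau_j\coloneqq\inf\{t\ge0:N_t\le K_j\}$ satisfies
\begin{equation}\label{eq:moments}
\E_n[e^{R_j\tau_j}]\le\min\big\{e^{(n-K_j)_+},\,e^{\delta_jR_j}\big\},\qquad n\in\N_0.
\end{equation}
\end{proposition}

Large mergers may be too rare to help with such a bound. We therefore look for scales $a$ at which the events of size $r\le1/a$ alone bring the coalescent quickly down to about $a$ blocks. For $u\ge1$ define
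\[
g(u)\coloneqq\int_{[0,1]}\min(u,1/r)\,\Lambda(\dd r).
\]
This function is positive, continuous and non-decreasing. Let $\bar q_{n,i}$ denote the rates \eqref{eq:q} with $\theta=0$. Part (a) of the next lemma is a well-known form of Schweinsberg's condition, see \cite{Bertoin2006}.

\begin{lemma}\label{lem:jumps}
\begin{enumerate}
\item[(a)] Condition \eqref{eq:cdi} holds if and only if $\int_1^\infty\frac{\dd u}{u\,g(u)}<\infty$.
\item[(b)] If $a\ge1$, $n\ge2a$ and $0<s\le a/n$, then
\[
\sum_{i<n}\bar q_{n,i}\min\{s(n-i),1\}\ge\frac{sn}{60}\big(g(n)-g(a)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge2$, and let $Z$ and $Z'$ be binomial with parameters $(n,r)$ and $(n-1,r)$. An event of size $r$ removes $(Z-1)_+$ lines. We use
\[
(Z-1)_+\ge\tfrac12Z\ind{Z\ge2},\qquad\E[Zf(Z)]=nr\,\E[f(Z'+1)],\qquad\P(Z'\ge1)\ge\tfrac14\min(nr,1).
\]
Together with $(Z-1)_+\le\min\{Z,\binom Z2\}$, they give
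\[
\tfrac18nr\min(nr,1)\le\E[(Z-1)_+]\le nr\min(nr,1).
\]
Integrating against $r^{-2}\Lambda(\dd r)$ and adding $\Lambda(\{0\})\binom n2$, we find $ng(n)/8\le\gamma_n\le ng(n)$. This proves (a).

For (b), let $0<r\le1/a$. Then $s\,\E[Z'\mid Z'\ge1]\le s(1+nr)\le2$. By $\min(v,1)\ge ve^{-v}$ and Jensen's inequality,
\[
\E\big[\min\{s(Z-1)_+,1\}\big]\ge\frac{snr}2\,\E[e^{-sZ'};Z'\ge1]\ge\frac{snr}{8e^2}\min(nr,1).
\]
The atom at $0$ contributes $\Lambda(\{0\})\binom n2s\ge\Lambda(\{0\})sn^2/4$. As $8e^2<60$, the sum in (b) is at least $\frac{sn}{60}\int_{[0,1/a]}\min(n,1/r)\Lambda(\dd r)$. The last integral is at least $g(n)-g(a)$, because $\min(n,1/r)=\min(a,1/r)$ for $r>1/a$.
\end{proof}

\begin{lemma}[Good scales]\label{lem:scales}
Assume \eqref{eq:cdi}. Then $\liminf_{a\to\infty}I(a)=0$, where
\[
I(a)\coloneqq\int_a^\infty\frac{\dd u}{u\,(1+g(u)-g(a))}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the image under $g$ of the measure $\dd u/u$ on $[1,\infty)$. By Lemma~\ref{lem:jumps}(a), $g$ is unbounded and $\int v^{-1}\omega(\dd v)<\infty$. We have $I(a)\le\tilde I(g(a))$, where
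\[
\tilde I(y)\coloneqq\int_{[y,\infty)}\frac{\omega(\dd v)}{1+v-y}.
\]
Since $g$ is continuous, it suffices to show that $\liminf_{y\to\infty}\tilde I(y)=0$. By Fubini's theorem,
\[
\frac1Y\int_Y^{2Y}\tilde I(y)\,\dd y\le\frac{\log(1+4Y)}Y\,\omega([Y,4Y])+2\int_{(4Y,\infty)}\frac{\omega(\dd v)}v.
\]
The last term tends to $0$ as $Y\to\infty$. The numbers $2^{-i}\omega([2^i,2^{i+2}])$ are summable, so $\liminf_i\,i\,2^{-i}\omega([2^i,2^{i+2}])=0$. Thus the right-hand side tends to $0$ along a subsequence of $Y=2^i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Choose $a=a_j\to\infty$ with $I(a)\to0$, and drop the index $j$. Put $D\coloneqq g(2a)-g(a)$. Then $I(a)\ge\log2/(1+D)$, so $D\to\infty$, and we may assume $D\ge1$. Set
\[
R\coloneqq\frac{aD}{300},\qquad K\coloneqq\max\{n:\lambda_n\le4R\},\qquad\delta\coloneqq\frac{2a+1}R+600\,I(a).
\]
Then $\delta\to0$. Lemma~\ref{lem:jumps}(b) with $s=a/n$ gives $\lambda_n\ge aD/60=5R$ for $n\ge2a$. Hence $1\le K<2a\le\delta R$.

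We construct a Lyapunov function. Let
\[
s_n\coloneqq\begin{cases}1,&n\le2a+1,\\[2pt] \dfrac{aD}{n(g(n)-g(a))},&n>2a+1,\end{cases}
\qquad h(n)\coloneqq\exp\Big(\sum_{K<i\le n}s_i\Big).
\]
The sequence $(s_n)$ is non-increasing, $s_{K+1}=1$, and $s_n\le a/n$ for $n>2a+1$. Clearly $1\le h(n)\le e^{(n-K)_+}$. Since $D\ge1$, we also have
\[
\log h(n)\le2a+1+300R\int_{2a}^\infty\frac{\dd u}{u(g(u)-g(a))}\le2a+1+600R\,I(a)=\delta R.
\]

Fix $n>K$ and $i<n$. Then $\log h(n)-\log h(i)\ge\min\{s_n(n-i),1\}$. Indeed, if $i\ge K$ the difference is a sum of $n-i$ terms of size at least $s_n$, and otherwise it contains $s_{K+1}$. As $1-e^{-v}\ge v/2$ on $[0,1]$,
\[
\sum_{i<n}q_{n,i}\Big(1-\frac{h(i)}{h(n)}\Big)\ge\frac12\sum_{i<n}\bar q_{n,i}\min\{s_n(n-i),1\}\ge2R.
\]
For the last step, note that the second sum equals $\lambda_n>4R$ if $n\le2a+1$. If $n>2a+1$, it is at least $5R$ by Lemma~\ref{lem:jumps}(b). The upward jump contributes
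\[
\sigma n\Big(\frac{h(n+m)}{h(n)}-1\Big)\le\sigma n(e^{ms_n}-1)\le\sigma e^mns_n\le\sigma e^m(2a+1)\le R
\]
for large $j$. So $\sum_iq_{n,i}(h(i)-h(n))\le-Rh(n)$ for all $n>K$. Therefore $e^{R(t\wedge\tau)}h(N_{t\wedge\tau})$ is a non-negative supermartingale, and Fatou's lemma gives $\E_n[e^{R\tau}]\le h(n)$.
\end{proof}

\section{Resolvent estimates and proof of Theorems~\ref{thm:neutral} and~\ref{thm:selection}}\label{sec:resolvent}

We treat both theorems together, so either $b=0$ or $d=1$. Except in the proof of Theorem~\ref{thm:neutral}(ii), we assume \eqref{eq:cdi}. We write $R,K,\delta,\tau$ for the objects of Proposition~\ref{prop:moments}, and always take $j$ large. Constants $C$, terms $o(R)$ as $j\to\infty$, and the meaning of ``large'' depend only on $\Lambda$, $\theta$ and $b$.

\subsection{Reduction to polynomials of degree \texorpdfstring{$K$}{K}}
For $\Re z\le R$ and $p\in\cV_n$ define
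\[
A_n(z)p\coloneqq\E_n\Big[\int_0^\tau e^{zs}p_s\,\dd s\Big],\qquad B_n(z)p\coloneqq\E_n[e^{z\tau}p_\tau]\in\cV_K.
\]
By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:param}
(z+\cL)A_n(z)p=B_n(z)p-p.
\end{equation}
Moreover,
\begin{equation}\label{eq:AB}
\max\big\{R\,\|A_n(z)p\|_\infty,\ \|B_n(z)p\|_K\big\}\le\E_n[e^{R\tau}]\,\|p\|_n.
\end{equation}

\begin{lemma}\label{lem:compact}
The generator $\cL$ has compact resolvent.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial with $\|p\|_\infty\le1$. By \eqref{eq:norms}, $\|p\|_n\le2$ for some $n$. By \eqref{eq:param},
\[
(\cL-1)^{-1}p=(\cL-1)^{-1}B_n(-1)p-A_n(-1)p.
\]
Here $B_n(-1)p$ lies in the ball of radius $2$ of $\cV_K$. By Jensen's inequality and \eqref{eq:moments}, $\|A_n(-1)p\|_\infty\le2\E_n[\tau]\le2\delta$. Since $\delta_j\to0$ and polynomials are dense, $(\cL-1)^{-1}$ maps the unit ball to a totally bounded set.
\end{proof}

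Selection leads out of $\cV_K$. We correct for this by running the dual process until it returns. For $w\in\cV_K$ write $w^+\coloneqq C_{K,K+m}w$, and set
\begin{align*}
G(z)w&\coloneqq w+\sigma K\,A_{K+m}(z)w^+,\\
M(z)w&\coloneqq(z-\mu_K-\sigma K)w+\sum_{i<K}q_{K,i}\,C_{K,i}w+\sigma K\,B_{K+m}(z)w^+.
\end{align*}
The operator $M(z)$ maps $\cV_K$ into itself and is holomorphic in $\Re z<R$. In the neutral case it is simply $z+\cL$. By \eqref{eq:bern} and \eqref{eq:param},
\begin{equation}\label{eq:schur}
(z+\cL)G(z)w=M(z)w.
\end{equation}
From now on $\cV_K$ carries the norm $\|\cdot\|_K$. Recall that $\E_{K+m}[e^{R\tau}]\le e^m$, $\lambda_K\le4R$ and $K=o(R)$. Hence, for $\Re z\le R$,
\begin{equation}\label{eq:Mbound}
\|G(z)w\|_\infty\le2\|w\|_K,\qquad\|M(z)-z\|\le2\mu_K+\sigma K(1+e^m)\le9R.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\Re z\le R$. If $M(z)$ is invertible, then so is $z+\cL$, and
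\[
\|(z+\cL)^{-1}\|\le2e^{\delta R}\big(2\|M(z)^{-1}\|+1/R\big).
\]
\end{lemma}

\begin{proof}
Given a polynomial $p$, choose $n$ with $\|p\|_n\le2\|p\|_\infty$ and put
\[
u\coloneqq G(z)M(z)^{-1}B_n(z)p-A_n(z)p.
\]
By \eqref{eq:param} and \eqref{eq:schur}, $(z+\cL)u=p$. So $z+\cL$ has dense range. It is then invertible, by Lemma~\ref{lem:compact} and the Fredholm alternative. The bound follows from \eqref{eq:moments}, \eqref{eq:AB} and \eqref{eq:Mbound}.
\end{proof}

\subsection{A good vertical line}
For any real $y$, the mean of $\log|u-y|$ over $u\in[\frac14,\frac12]$ is at least $\log\frac18-1>-4$. So for real numbers $y_1,\dots,y_n$ there is $u\in[\frac14,\frac12]$ with
\begin{equation}\label{eq:avg}
\prod_{i=1}^n|u-y_i|\ge e^{-4n}.
\end{equation}
This gives a version of the classical minimum modulus theorem, compare \cite[Lect.~11]{Levin1996}.

\begin{lemma}\label{lem:minmod}
There is an absolute constant $C$ with the following property. Let $F$ be holomorphic on $\mathbb D=\{|\zeta+250|<251\}$, with $|F|\le e^L$ and $|F(-250)|\ge1$. Then there is $u\in[\frac14,\frac12]$ such that $|F(u+\mathrm iv)|\ge e^{-CL}$ for all $v\in[-10,10]$.
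\end{lemma}

\begin{proof}
Let $\mathbb D'$ be the concentric disc of radius $250.9$. It contains the compact rectangle $Q=[\frac14,\frac12]+\mathrm i[-10,10]$. By Jensen's formula, the zeros $\zeta_1,\dots,\zeta_n$ of $F$ in $\mathbb D'$, counted with multiplicity, satisfy $n\le CL$. Dividing $F$ by the corresponding Blaschke product of $\mathbb D'$ gives a function $F_1$ without zeros in $\mathbb D'$, with $|F_1|\le e^L$ and $|F_1(-250)|\ge1$. Harnack's inequality for $L-\log|F_1|$ yields $|F_1|\ge e^{-CL}$ on $Q$. At the point $u+\mathrm iv\in Q$, the $l$-th Blaschke factor has modulus at least $|u-\Re\zeta_l|/502$. We conclude by \eqref{eq:avg}.
\end{proof}

\begin{proposition}[Resolvent bound]\label{prop:line}
There is $\rho\in[R/4,R/2]$ such that $z+\cL$ is invertible, with $\|(z+\cL)^{-1}\|\le e^{o(R)}$, for all $z$ in
\[
\{\Re z=\rho\}\cup\{\Re z\le R,\ |z|\ge10R\}.
\]
\end{proposition}

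\begin{proof}
By Lemma~\ref{lem:reduction} and $K=o(R)$, it is enough to prove $R\|M(z)^{-1}\|\le e^{CK}$. On the second set, \eqref{eq:Mbound} gives $R\|M(z)^{-1}\|\le1$. It remains to find $\rho$.

\emph{Neutral case.} Let $T=-\cL$ on $\cV_K$. Then $\|T\|\le9R$, $0\le\mu_k\le5R$ for $k\le K$, and $\prod_{k=0}^K(T-\mu_k)=0$. By telescoping,
\[
M(z)^{-1}=(z-T)^{-1}=\sum_{k=0}^K\frac{\prod_{i<k}(T-\mu_i)}{\prod_{i\le k}(z-\mu_i)}.
\]
For $\Re z=\rho\in[R/4,R/2]$ we obtain
\[
R\,\|M(z)^{-1}\|\le(K+1)\prod_{i=0}^K\frac{14R}{|\rho-\mu_i|},
\]
because each factor is at least $1$. By \eqref{eq:avg} with $y_i=\mu_i/R$, this is at most $e^{CK}$ for a suitable $\rho$. Neither $\rho$ nor $C$ depends on $d$ or $\bnu$.

\emph{Two types.} Now $\cV_K$ has dimension $K+1$, and $\|\cdot\|_K$ is the maximum norm in the Bernstein basis. Put $F(\zeta)\coloneqq\det(M(R\zeta)/R)$, which is holomorphic on $\mathbb D\subset\{\Re\zeta<1\}$. By \eqref{eq:Mbound}, every eigenvalue of $M(R\zeta)/R$ is within distance $9$ of $\zeta$. Hence $|F|\le510^{K+1}$ on $\mathbb D$ and $|F(-250)|\ge1$. Let $u$ be given by Lemma~\ref{lem:minmod}, and put $\rho=uR$. For $\zeta=u+\mathrm iv$ with $|v|\le10$, each row of $M(R\zeta)/R$ has $\ell^1$-norm at most $20$. So each cofactor has modulus at most $20^K$, and Cramer's rule gives
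\[
R\,\|M(R\zeta)^{-1}\|\le(K+1)\,20^K/|F(\zeta)|\le e^{CK}.
\]
The rest of the line $\Re z=\rho$ belongs to the second set.
\end{proof}

\subsection{Proof of the expansions}
The spectrum of $-\cL$ is discrete and lies in $\{\Re z\ge0\}$. By Proposition~\ref{prop:line}, its part in $\{\Re z\le R\}$ is bounded, hence finite. Let $\Pi$ be the sum of the Riesz projections of the eigenvalues with $\Re z<\rho$. Integrating the resolvent along the boundary of $\{\Re z<\rho,\ |z|<10R\}$ gives
\begin{equation}\label{eq:Pi}
\|\Pi\|\le e^{o(R)}.
\end{equation}

In a Banach space, a resolvent bound on a line need not imply a bound on the norm of the semigroup. We therefore first treat $\cV_K$, and then use the dual process again.

\begin{proposition}[Remainder]\label{prop:remainder}
For all $t\ge0$, $\|P_t-P_t\Pi\|\le e^{-\rho t+o(R)}$, where $o(R)$ does not depend on $t$.
\end{proposition}

\begin{proof}
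Let $w\in\cV_K$. By \eqref{eq:bern} and $\mu_n\le Cn^2$, we have $\|\cL^2w\|_\infty\le CK^4\|w\|_K$. The Laplace transform of $s\mapsto P_sw-w-s\cL w$ is
\[
W(\zeta)\coloneqq(\zeta-\cL)^{-1}w-\frac w\zeta-\frac{\cL w}{\zeta^2}=\frac{(\zeta-\cL)^{-1}\cL^2w}{\zeta^2}.
\]
It is integrable on the line $\Re\zeta=1$, so the inversion formula holds there for all $s\ge0$. By Proposition~\ref{prop:line} with $z=-\zeta$, we may move the line to $\Re\zeta=-\rho$. The residues of $e^{\zeta s}W(\zeta)$ between the two lines add up to $P_s\Pi w-w-s\cL w$. Thus
\begin{equation}\label{eq:onVK}
\|P_s(1-\Pi)w\|_\infty=\Big\|\frac1{2\pi\mathrm i}\int_{\Re\zeta=-\rho}e^{\zeta s}W(\zeta)\,\dd\zeta\Big\|_\infty\le e^{-\rho s+o(R)}\|w\|_K.
\end{equation}

Now let $p$ be any polynomial, and choose $n$ with $\|p\|_n\le2\|p\|_\infty$. Since $\Pi$ commutes with the semigroup, \eqref{eq:duality} gives
\[
P_t(1-\Pi)p=\E_n\big[(1-\Pi)p_t;\ \tau>t\big]+\E_n\big[P_{t-\tau}(1-\Pi)p_\tau;\ \tau\le t\big].
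\]
In the first term we use \eqref{eq:Pi} and $\ind{\tau>t}\le e^{-\rho(t-\tau)}$. In the second we use \eqref{eq:onVK}, as $p_\tau\in\cV_K$. Together with \eqref{eq:moments}, this yields
\[
\|P_t(1-\Pi)p\|_\infty\le e^{o(R)}\,\E_n[e^{-\rho(t-\tau)}]\,\|p\|_n\le e^{-\rho t+o(R)}\|p\|_\infty.
\]
The claim follows by density.
\end{proof}

Let $\rho_j$ be the value of $\rho$ at stage $j$, and discard the finitely many small $j$. Since $\rho_j\ge R_j/4$, the bound of Proposition~\ref{prop:remainder} can be written as $e^{-\rho_j(t-\varepsilon_j)}$ with $\varepsilon_j\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
The operator $\cL+z$ is nilpotent on the range of $\Pi^z$, so the sum in the theorem equals $P_t\Pi$. It remains to prove the last assertion. For $t>0$, the function $P_tf$ lies in the closed span of the generalised eigenfunctions, and $P_tf\to f$ as $t\to0$.
\end{proof}

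\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
(i) The polynomials are dense, and they are spanned by eigenfunctions of $-\cL$ with eigenvalues $\mu_k$. Hence the Riesz projection at $\mu_k$ is the continuous extension of $\Pi_k$, and the Riesz projection at any other point vanishes. This identifies the spectrum and gives $P_t\Pi=\sum_{\mu_k<\rho_j}e^{-\mu_kt}\Pi_k$. So \eqref{eq:main} is Proposition~\ref{prop:remainder}.

(ii) If \eqref{eq:cdi} fails, then $\P_n(N_t\ge k)\to1$ as $n\to\infty$, for every $t$. By Lemma~\ref{lem:coeff}, $\liminf_n\ell_{n,k}\ge e^{\lambda_kt}$ for every $t$, so $\ell_{n,k}\to\infty$ for $k\ge2$. But $\Pi_k$ maps the function $\bx(1)^n$, which has norm $1$, to $\ell_{n,k}\varphi_k(\bx(1))$.
\end{proof}

\section{Fixation and stationary times, and grouping of terms}\label{sec:conseq}

In this section $b=0$.

\subsection{Fixation times and proof of Corollaries~\ref{cor:fix} and~\ref{cor:qsd}}
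Assume \eqref{eq:cdi}, and let $S$ be as in Lemma~\ref{lem:coeff}. The functions $\mathbf y\mapsto\mathbf y(S)^n$ decrease to the indicator of the face $\Delta_S\coloneqq\{\mathbf y:\mathbf y(S)=1\}$. By Theorem~\ref{thm:neutral}, $\Pi_k(\bx,\cdot)$ is a finite signed measure. So Lemma~\ref{lem:coeff} and dominated convergence show that $\ell_{\infty,k}$ exists in $[1,\infty)$, and that
\begin{equation}\label{eq:face}
\Pi_k(\bx,\Delta_S)=\ell_{\infty,k}\,\varphi_k(\bx(S)),\qquad P_t(\bx,\Delta_S)=\lim_{n\to\infty}\E_n[\bx(S)^{N_t}].
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
Each frequency is a non-negative martingale, so a lost type never returns. Taking $S=[d+1]\setminus\{i\}$ in \eqref{eq:face} and applying \eqref{eq:main} gives the first series. Next, for every non-empty $U\subset[d+1]$,
\begin{equation}\label{eq:incl}
\ind{|U|\le n}=\sum_{1\le|S|\le n}(-1)^{n-|S|}\binom{d-|S|}{d-n}\ind{U\subset S}.
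\end{equation}
Indeed, if $l=n-|U|\ge0$ and $l'=d+1-|U|$, the right-hand side is $\sum_{i=0}^l\binom{l-l'}{l-i}\binom{l'}i=1$ by Vandermonde's identity. Applied to the set of types present in a state, \eqref{eq:incl} expresses the indicator of $\{\text{at most $n$ types}\}$ through the faces $\Delta_S$. The second series and its error bound follow from \eqref{eq:face} and \eqref{eq:main}.

For \eqref{eq:tail}, apply \eqref{eq:incl} to the set of types in a sample of size $i$ from $\bx$. This shows that the inner sum in the second series is $\sum_{i\le k}c_{k,i}u_i$, where $u_i$ is the probability that the sample contains at most $n$ types. We have $u_i=1$ for $i\le n$, and $1-u_{n+1}=(n+1)!\sum_{|S|=n+1}\prod_{i\in S}\bx(i)$. Since $\cL f$ vanishes at the vertices, $\sum_ic_{k,i}=\varphi_k(1)=0$ for $k\ge2$, and then $\ell_{\infty,1}=1$. So the term $k=1$ equals $1$, the terms $2\le k\le n$ vanish, and the term $k=n+1$ equals $-(1-u_{n+1})\ell_{\infty,n+1}e^{-\lambda_{n+1}t}$. Now use \eqref{eq:asym}.

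Finally, take $n=1$ and $\bx(i)=1/(d+1)$ for all $i$. Let $N_t^\infty$ be the number of blocks of the coalescent started from infinity. By \eqref{eq:face},
\[
\Big|\E\big[(d+1)^{1-N^\infty_t}\big]-\sum_{k:\,\lambda_k<\rho_j}\ell_{\infty,k}\,e^{-\lambda_kt}\,(d+1)\,\varphi_k\big(\tfrac1{d+1}\big)\Big|\le e^{-\rho_j(t-\varepsilon_j)}.
\]
The bound does not depend on $d$. Letting $d\to\infty$ gives the third series.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qsd}]
Let $U\subset\mathrm{int}(\Delta_d)$ be a Borel set. If $\bx$ is on the boundary, then $P_t(\bx,U)=0$ for all $t$, and \eqref{eq:asym} forces $\Pi_k(\bx,U)=0$ for all $k$. Now $\Pi_k(\cdot,U)\in\cV_k$, and a polynomial that vanishes on the boundary is divisible by $\prod_{i=1}^{d+1}\bx(i)$. Hence $\Pi_k(\cdot,U)=0$ for $k\le d$, and there is a finite signed measure $\chi$ on $\mathrm{int}(\Delta_d)$ such that
\[
P_t(\bx,U)=e^{-\lambda_{d+1}t}\,\chi(U)\prod_{i=1}^{d+1}\bx(i)+O(e^{-\lambda_{d+2}t}),
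\]
uniformly in $\bx$ and $U$. This identity shows that $\chi\ge0$, and by \eqref{eq:tail} its mass is $(d+1)!\,\ell_{\infty,d+1}>0$. Integrating over the initial law gives the stated convergence, with $\chi$ normalised as the limit. A total variation limit of these conditional laws is quasi-stationary, by the Markov property. Starting from any quasi-stationary distribution proves uniqueness.
\end{proof}

\subsection{Stationary times and proof of Corollary~\ref{cor:stat}}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
The range of $\Pi_0$ consists of constants, and $P_t\to\Pi_0$. So $\Pi_0(\bx,\cdot)$ is the unique stationary distribution. The range of $\Pi_1$ is spanned by the functions $\bx(i)-\bnu(i)$, $i\in[d]$, and $\Pi_1$ fixes them. Hence $\Pi_1(\bx,\cdot)=0$ if and only if $\bx=\bnu$. As $\mu_1=\theta$, the last assertion follows from \eqref{eq:asym}.

Trace back the first $n$ levels of the lookdown construction from time $t$, and stop each line at its first mutation. The number of remaining lines evolves as $N$, so $\P(T_\infty(0)\le t)=\lim_n\P_n(N_t=0)$. By \eqref{eq:face}, this equals $P_t(0,\{1\})$ in the model with $d=1$ and $\bnu=1$. The series follows from \eqref{eq:main} and \eqref{eq:face}, because $\varphi_k(0)=c_{k,0}$.
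\end{proof}

\subsection{Size of the projections and proof of Proposition~\ref{prop:blocks}}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
(a) We have $\mu_{i+1}-\mu_i=i\lambda_{i+1,2}+\theta$. So there are constants $c,C>0$ with
\[
\mu_k\le Ck^\alpha,\qquad\mu_i-\mu_k\ge c\,(i-k)\,i^{\alpha-1}\quad(i>k\ge k_0).
\]
Likewise $\gamma_n\ge\lambda_n\ge cn^\alpha$ for $n\ge2$, so \eqref{eq:cdi} holds. Let $k\ge1$. In \eqref{eq:lagrange}, first apply the factors $i=n,n-1,\dots,k+1$, in this order, and bound them by \eqref{eq:lower}. The result lies in $\cV_k$. On this space, $\cL+\mu_i=(\cL+\mu_k)-(\mu_k-\mu_i)$ has norm at most $2\mu_k$ for $i<k$. Letting $n\to\infty$ and using \eqref{eq:norms}, we get
\[
\|\Pi_k\|\le\prod_{i>k}\Big(1+\frac{\mu_k}{\mu_i-\mu_k}\Big)\prod_{k_0\le i<k}\frac{2\mu_k}{\mu_k-\mu_i}
\le\prod_{l\ge1}\Big(1+C\min\Big\{\frac kl,\frac{k^\alpha}{l^\alpha}\Big\}\Big)\prod_{l=1}^k\frac{Ck}l.
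\]
The logarithm of the first product is at most $k\int_0^\infty\log(1+C\min\{v^{-1},v^{-\alpha}\})\,\dd v$, and this integral is finite. The second product is at most $(Ce)^k$. Since $\mu_k\ge ck^\alpha$ for large $k$, the series converges absolutely and locally uniformly on $\Re t>0$. For real $t$ its sum is $P_t$, by Theorem~\ref{thm:neutral}.

(b) Let $r_1=10^{-6}$, $r_{i+1}=\exp(-r_i^{-1/3})$ and $\Lambda=\sum_ir_i^{1/2}\delta_{r_i}$. On $[1/r_i,1/r_{i+1}]$ we have $g\ge r_i^{-1/2}$. This interval thus contributes at most $r_i^{1/6}$ to the integral in Lemma~\ref{lem:jumps}(a), so \eqref{eq:cdi} holds.

Let $i$ be large. Write $r=r_i$, and let $\kappa=r^{-3/2}$ be the rate of events of size $r$. Put
\[
k=\lceil\kappa\rceil,\qquad n=\lfloor r_{i+1}^{-1/8}\rfloor,\qquad J=\lfloor r^{-4/3}/20\rfloor.
\]
Then $n(1-r)^J\ge2k$. The probability $u$ that an event of size $r$ marks at most one of $k$ lines satisfies $u\le(1+kr)e^{-(k-1)r}$. The atoms $r_1,\dots,r_i$ have total rate at most $2\kappa$, and the later atoms contribute at most $r_{i+1}^{1/4}$ to $\lambda_n$. Therefore
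\[
\lambda_k\le2\kappa+1,\qquad\lambda_n+\kappa u-\lambda_k\le3\kappa u+r_{i+1}^{1/4}\le\eta\coloneqq\exp(-r^{-1/3}/5).
\]

Use the Poisson construction of the coalescent on $n$ labels. Consider all events of size $r$, together with those events of other sizes that mark at least two labels. Their total rate is at most $\lambda_n+\kappa u\le\lambda_k+\eta$. With probability at least $e^{-(\lambda_k+\eta)t}(\kappa t)^J/J!$, the interval $[0,t]$ contains exactly $J$ of the former and none of the latter. Given this, the number of labels not marked by any of the $J$ events is binomial with mean at least $2k$. By Chebyshev's inequality it is at least $k$ with probability at least $1/2$, and in that case $N_t\ge k$. Lemma~\ref{lem:coeff} with $t=1/\eta$, together with $J\le\kappa$, now gives
\[
\ell_{n,k}\ge\frac1{2e}\,\eta^{-J}\ge\exp(r^{-5/3}/200).
\]
A monic polynomial of degree $k$ has supremum norm at least $4^{-k}$ on $[0,1]$. Hence $\|\Pi_k\|\ge4^{-k}\ell_{n,k}$. As $k$ and $\lambda_k$ are $O(r^{-3/2})$, we conclude that $e^{-\lambda_kt}\|\Pi_k\|\to\infty$ along these values of $k$, for every $t>0$.
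\end{proof}

\end{document}
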